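# Deformation and rigidity of hypersurfaces in Lie sphere geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Musso and Nicolodi proved that two nondegenerate Legendre surfaces are second order deformations of each other exactly when their Fubini–Blaschke invariants agree. We extend this theorem to every dimension $n\ge3$, where first order contact already suffices, and we classify the deformable hypersurfaces. With at least three distinct principal curvatures, deformations occur only for the multiplicities $(1,1,n-2)$ and $(1,1,1,1)$. As a consequence, a uniqueness theorem announced by Ferapontov is true for $n\ge5$ and false for $n=3,4$. We also prove his conjecture on nonholonomic curvature nets, and answer a question of Musso and Nicolodi by giving a surface with exactly a two-parameter family of deformations.

## 1. Introduction

Let $V=\mathbb R^{n+2,2}$ and $G=O(V)$. Let $\Lambda$ be the manifold of null 2-planes in $V$, that is, of oriented contact elements of $S^{n+1}$. Throughout, $M$ is a connected, simply connected $n$-manifold and $f,\tilde f:M\to\Lambda$ are smooth Legendre immersions. We also regard them as subbundles of $M\times V$.

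We call $\tilde f$ a *$k$-th order deformation* of $f$ if there is a smooth $T:M\to G$ such that $\tilde f$ and $T(p)f$ have the same $k$-jet at $p$, for every $p$. The maps are *congruent* if $\tilde f=Tf$ with $T$ constant.

Locally, after a parallel transformation, $f$ is the lift of an immersed hypersurface [Pi, Ce]. Let $k_i$ be its principal curvatures, $\theta_i$ an orthonormal principal coframe and $X_i$ the dual frame. Let $g$ be the number of distinct $k_i$, and call their list of multiplicities the *type*. We call $f$ *nondegenerate* if $g=n$ and all $X_ik_i\ne0$ everywhere. In that case put
$$\Phi=\sum_{i\ne j}\frac{(X_ik_i)(X_jk_j)}{(k_i-k_j)^2}\,\theta_i\theta_j,\qquad \Psi=\sum_i (X_ik_i)\,\theta_i^3 .$$
The form $\Phi$ and the conformal class $[\Psi]$ are Lie invariant [F1]. For $n=2$ they are equivalent to the Fubini–Blaschke invariant.

### Previously known results

* For nondegenerate surfaces, Musso and Nicolodi [MN], building on Blaschke [Bl], proved that second order deformation is equivalent to equality of these invariants. Locally, first order contact imposes no restriction on the surfaces. They showed that the space $\Delta_f$ of deformations has dimension at most 3, and left open whether dimension 2 occurs. Dimension 3 is treated in [F2, MN].
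* Pember [P1, P2] described the deformations of surfaces by closed 1-forms with values in $f\wedge f^\perp$. Burstall and Pember [BP] take such forms as the definition of Lie applicability in any dimension. They relate it to curved flats, with conformally flat hypersurfaces as examples. They do not determine the possible types or the number of deformations.
* Ferapontov [F1, §5] announced, without proof, that for $n\geq3$ a nondegenerate hypersurface is determined by $(\Phi,[\Psi])$. From this he deduced that a nonholonomic hypersurface of dimension 3 is determined by its curvature lines. He conjectured the same in all dimensions when $d\theta_i(X_j,X_l)\neq0$ for all distinct $i,j,l$.

### New results

**Theorem 1 (equivalence).** *Let $n\ge3$, and suppose that no principal curvature of $f$ has multiplicity $\ge n-1$ at any point. The following are equivalent.*

* (a) *$\tilde f$ is a second order deformation of $f$.*
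* (b) *$\tilde f$ is a first order deformation of $f$.*
* (c) *There is a bundle isomorphism $L:f\to\tilde f$ with $\langle d(L\sigma),d(L\sigma)\rangle=\langle d\sigma,d\sigma\rangle$ for every section $\sigma$ of $f$.*

*If $f$ is nondegenerate, they are also equivalent to:*

* (d) *$\tilde f$ is nondegenerate, $\tilde\Phi=\Phi$ and $[\tilde\Psi]=[\Psi]$.*

So for $g\ge 3$ we may speak simply of deformations.

**Theorem 2 (classification).** *Suppose $g\ge3$ everywhere. The congruence classes of deformations of $f$ form a vector space $\Delta_f$ whose zero is the class of $f$. For every point $p$,*
$$\dim\Delta_f\le\begin{cases}2&\text{if the type at $p$ is }(1,1,1),\\ 1&\text{if it is }(1,1,1,1),\text{ or }(1,1,n-2)\text{ with }n\ge4,\\ 0&\text{otherwise.}\end{cases}$$
*These bounds are attained. Where the type is constant and is one of the three listed, $f$ has non-congruent local deformations if and only if the corresponding condition holds locally.*

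*Type $(1,1,1)$: there are coordinates with $\theta_i=H_idu_i$, and functions $U_i(u_i)$, not all zero, such that*
$$\frac{U_1(k_2-k_3)^2}{H_1^2}+\frac{U_2(k_3-k_1)^2}{H_2^2}+\frac{U_3(k_1-k_2)^2}{H_3^2}=0.\tag{1}$$

*Type $(1,1,1,1)$: there are coordinates with $\theta_i=H_idu_i$, and signs $\varepsilon_i$, such that*
$$\sum\varepsilon_iH_i^2=\sum\varepsilon_ik_iH_i^2=\sum\varepsilon_ik_i^2H_i^2=0.\tag{2}$$

*Type $(1,1,n-2)$, with $n\geq 4$ and $k_3=\dots=k_n$: there are functions $u_1,u_2$ such that*
$$\theta_1=H_1du_1,\qquad\theta_2=H_2du_2,\qquad (k_1-k_3)^2H_1^2=(k_2-k_3)^2H_2^2.\tag{3}$$

In particular, a single point of any other type makes the whole hypersurface rigid to first order.

**Theorem 3 (rigidity).** *The map $\tilde f$ is congruent to $f$ in each of the following cases.*

* (i) *$g\ge5$ everywhere, and at each point the fundamental forms $\mathrm{I},\mathrm{II},\mathrm{III}$ of $f$ have the same linear span as those of $\tilde f$.*
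* (ii) *$n\ge5$, and $f,\tilde f$ are nondegenerate with the same $(\Phi,[\Psi])$.*
* (iii) *$n\ge3$, both maps have $n$ distinct principal curvatures and the same principal directions, and $d\theta_1(X_j,X_l)$ is nowhere zero for $1<j<l$.*

Part (iii) proves Ferapontov's conjecture under a weaker hypothesis. The next theorem shows that (ii) fails for $n=3,4$, and that 5 cannot be replaced by 4 in (i).

**Theorem 4 (existence).** *For $n=3$ and $n=4$ there are nondegenerate hypersurfaces with $\Delta_f\ne0$. The analytic hypersurfaces satisfying (1) with $U_1U_2U_3\ne0$, respectively (2), depend locally on $3n$ functions of one variable in Cartan's sense.*

**Theorem 5 (surfaces).** *There are nondegenerate Legendre surfaces with $\dim\Delta_f=2$.*

The cases $g\le2$ are treated at the end of §3. The use of flat connections $d+\eta$ and of their quadratic differentials is taken from [P1, P2, BP], where it is credited in part to Clarke.

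## 2. Proof of Theorem 1

### Notation

Write $f=\{(\iota a,a):a\in\mathbb R^2\}$, where $\iota=(x,\nu):\mathbb R^2\to\mathbb R^{n+2}$ is the linear isometry given by the point and the unit normal. Let $N=(\operatorname{im}\iota)^\perp\subset M\times\mathbb R^{n+2}$, with its induced connection $\nabla$.

The Legendre condition says that $\beta=d\iota$ takes values in $\operatorname{Hom}(\mathbb R^2,N)$. At each point
$$\beta a=\sum_i(h_i\cdot a)\,\theta_i\,e_i,\tag{4}$$
with $e_i$ an orthonormal basis of $N$, $\theta_i$ a coframe and $h_i\in\mathbb R^2\setminus\{0\}$.

For the orthonormal coframe, $h_i=(1,k_i)$, with the sign convention $d\nu(X_i)=k_i\,dx(X_i)$. We may rescale $\theta_i$ and $h_i$ inversely, and parallel transformations rotate $\mathbb R^2$. Thus $g$ is the number of distinct lines $\mathbb Rh_i$. We write $[h,h']=\det(h,h')$, and $J$ for the rotation of $\mathbb R^2$ through a right angle.

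Put $\sigma(a)=(\iota a,a)$ and $\hat\sigma(a)=\frac12(\iota a,-a)$. Then $V=\sigma(\mathbb R^2)\oplus N\oplus\hat\sigma(\mathbb R^2)$ and $\langle\sigma(a),\hat\sigma(b)\rangle=a\cdot b$. We identify $f=\mathbb R^2$ and $f^\perp/f=N$. Let
$$\mathfrak n=f\wedge f^\perp=\{\zeta\in\mathfrak o(V):\zeta f=0,\ \zeta f^\perp\subset f\}.$$

The following lemma is in [P2] for $n=2$.

**Lemma 1.** *Let $\tilde f=Tf$ and $\eta=T^{-1}dT$. Then $T$ is a first order deformation if and only if $\eta f\subset f$. If $g\ge2$, it is a second order deformation if and only if $\eta$ takes values in $\mathfrak n$.*

*Proof.* In charts put $F(p,q)=T(p)f(q)$, so that $\tilde f(q)=F(q,q)$. First order contact means $\partial_pF=0$ on the diagonal. In that case $d\tilde f=\partial_qF$ there, so second order contact means that also $\partial_p\partial_qF=0$ on the diagonal.

The first condition says that the vector field on $\Lambda$ generated by $\eta_p(X)$ vanishes at $f(p)$. This is $\eta f\subset f$. The second says that its linearisation annihilates $df(T_pM)$.

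Let $A$ and $B$ be the 1-forms induced by $\eta$ on $f$ and on $N$. The second condition reads $B(X)\beta(Y)=\beta(Y)A(X)$, that is,
$$(h_i\cdot a)Be_i=(h_i\cdot Aa)e_i .$$
Since $B$ is skew and the $h_i$ span $\mathbb R^2$, this is equivalent to $A=B=0$. ∎

### (b) ⇔ (c)

Put $m_a=|\beta a|^2=\sum(h_i\cdot a)^2\theta_i^2$. Condition (c) asks for $L:M\to GL_2(\mathbb R)$ with $\tilde m_{La}=m_a$.

A first order deformation induces such a map $L$ and an isometry $R:N\to\tilde N$ with $\tilde\beta L=R\beta$. So (b) implies (c).

Conversely, by (4), the expression $\langle\beta(X)a,\beta(Y)b\rangle$ is symmetric in $X,Y$ and in $a,b$ separately. It is therefore determined by the forms $m_a$. So under (c), the rule $R(\beta(X)a)=\tilde\beta(X)La$ defines a smooth isometry. Then $T=L\oplus R\oplus (L^{T})^{-1}$ is a first order deformation.

### (b) ⇒ (a)

The converse is trivial. Let $T$ be a first order deformation. The connection $d+\eta$ is flat, and the $N$-component of its curvature applied to $\sigma(a)$ gives
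$$B\wedge\beta+\beta\wedge A=0.\tag{5}$$
Evaluate this on $(X_i,X_j)$ with $i\ne j$, and take the $e_i$-component:
$$\langle B(X_i)e_j,e_i\rangle\,(h_j\cdot a)+h_i\cdot A(X_j)a=0 .$$
By the multiplicity hypothesis, the $h_i$ with $i\ne j$ span $\mathbb R^2$. Hence $A(X_j)a=0$ whenever $a\perp h_j$. It follows that $A=\tau\beta$ for a bundle map $\tau:N\to\mathbb R^2$. This map is unique and smooth, because $\beta:TM\otimes\mathbb R^2\to N$ is onto.

Choose a section $\zeta$ of $\mathfrak n$ with $\zeta|_N=\sigma\circ\tau$. Replacing $T$ by $T\exp\zeta$ leaves $Tf$ unchanged and replaces $A$ by $A-\tau\beta=0$.

Now (5) reads $B\wedge\beta=0$. At a given point choose $a$ with $\beta a:T_pM\to N_p$ invertible. The tensor $\langle B(X)\beta(Y)a,\beta(Z)a\rangle$ is symmetric in $X,Y$ and skew in $Y,Z$, so it vanishes. Thus $B=0$, and Lemma 1 gives (a).

### (a) ⇒ (d)

For any smooth frame as in (4), put $c_i=[h_i,X_ih_i]$. Then
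$$\Psi=\sum c_i\theta_i^3,\qquad\Phi=\sum_{i\ne j}\frac{c_ic_j}{[h_i,h_j]^2}\theta_i\theta_j .$$
Indeed, these expressions do not change when the $\theta_i$ are rescaled, and they agree with the definitions when $h_i=(1,k_i)$.

Let $T$ be a second order deformation, with $T\sigma(a)=\tilde\sigma(La)$. Since $\eta f=0$, differentiation gives
$$T\beta a=\tilde\beta La+\tilde\sigma(dL\,a).$$
We may take $\tilde\theta_i=\theta_i$ and $h_i=L^T\tilde h_i$. For $a\perp h_i$, the last equation gives $(X_iL)a=0$. So $(X_iL)^T\tilde h_i$ is parallel to $h_i$. Hence $c_i=\det L\cdot\tilde c_i$ and $[h_i,h_j]=\det L\cdot[\tilde h_i,\tilde h_j]$, which gives (d).

### (d) ⇒ (c)

We first record a uniqueness fact. If $m_{La}=m_a$ for all $a$, then $L^Th_i=\pm h_i$ for all $i$, so $L=\pm1$ when $g\ge3$. Therefore, for $g\geq 3$, the map $L$ in (c) is unique up to sign. As $M$ is simply connected, it is enough to construct $L$ locally.

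**Lemma 2.** *Suppose $f,\tilde f$ have $n\ge3$ distinct principal curvatures and, locally, a common coframe $\theta_i$ in (4). If $[h_i,h_j]^2/[\tilde h_i,\tilde h_j]^2$ is independent of the pair $i\ne j$, then (c) holds.*

*Proof.* For $i\ge3$ write $h_i=y_ih_1+z_ih_2$ and $\tilde h_i=\tilde y_i\tilde h_1+\tilde z_i\tilde h_2$. All the coefficients are nonzero. By hypothesis, $y_i^2$, $z_i^2$ and $(y_iz_j-y_jz_i)^2$ equal their counterparts for $\tilde f$.

Hence the sign $\tilde y_i\tilde z_i/(y_iz_i)$ is independent of $i$. Changing the sign of $\tilde h_2$ if necessary, we make it $+1$. Define $L$ by $L^T\tilde h_1=h_1$ and $L^T\tilde h_2=h_2$. Then $L^T\tilde h_i=\pm h_i$ for all $i$, so $\tilde m_{La}=m_a$. ∎

Assume (d), with $\Psi=\lambda\tilde\Psi$. The Hessian determinant of $\Psi$ is a nonzero multiple of $\theta_1\cdots\theta_n$, so we can take $\tilde\theta_i=\theta_i$. Then $c_i=\lambda\tilde c_i$, and $\Phi=\tilde\Phi$ gives $[h_i,h_j]^2=\lambda^2[\tilde h_i,\tilde h_j]^2$. Lemma 2 gives (c). This proves Theorem 1. ∎

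## 3. The deformation equations

An $\mathfrak n$-valued 1-form $\eta$ is a pair $(\pi,\rho)$, where $\pi$ is a $\operatorname{Hom}(\mathbb R^2,N)$-valued 1-form and $\rho$ is a real 1-form. In our splitting of $V$,
$$\mathcal D=d+\eta=(d\oplus\nabla\oplus d)+\begin{pmatrix}0&-\psi^T&\rho J\\ \beta&0&\psi\\ 0&-\beta^T&0\end{pmatrix},\qquad\psi=\tfrac12\beta+\pi .$$
For $\eta=0$, flatness gives
$$\beta^T\wedge\beta=0,\qquad d^\nabla\beta=0,\qquad R^\nabla=\beta\wedge\beta^T.\tag{6}$$
Subtracting these equations, we find that $\mathcal D$ is flat if and only if
$$\pi^T\wedge\beta=0,\qquad \beta\wedge\pi^T+\pi\wedge\beta^T=0,\tag{7}$$
$$d^\nabla\pi=\rho\wedge\beta J,\tag{8}$$
$$d\rho\;J=\pi^T\wedge\pi.\tag{9}$$
For $g\geq2$, Lemma 1 shows that solutions correspond to second order deformations $T$, up to a constant left factor.

The isometries of $V$ fixing $f^\perp$ pointwise are given by $\hat\sigma(a)\mapsto\hat\sigma(a)+r\sigma(Ja)$. Multiplying $T$ on the right by a field of these leaves $Tf$ unchanged. It replaces $(\pi,\rho)$ by $(\pi+r\beta J,\rho+dr)$. We call such pairs *equivalent*.

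**Lemma 3.** *If $g\ge3$, two solutions give congruent immersions exactly when they are equivalent. If $g\equiv2$, each congruence class comes from at most two equivalence classes.*

*Proof.* Suppose $Tf$ and $T'f$ are congruent. We may assume $T'=TH$ with $Hf=f$, so that $H\mathcal D'=\mathcal DH$. Apply this to $\sigma(a)$, with $L=H|_f$:
$$H\beta a=\beta La+\sigma(dL\,a).$$
So $L$ determines $H$ on $f^\perp$, and hence determines the equivalence class of $\mathcal D'$. Moreover $m_{La}=m_a$, so $L^Th_i=\pm h_i$. Up to sign, this leaves only $L=1$ if $g\ge3$, and two possibilities if $g\equiv2$. ∎

### The cases $g\le2$

Let $n\ge3$ and let the type be constant.

If $g=1$, then $f$ is a piece of a sphere. If $g=2$ and both multiplicities exceed 1, it is a piece of a cyclide of Dupin, and cyclides of the same type are Lie equivalent [Pi, Ce]. Deformations preserve the type. So in these cases they can only reparametrise the same sphere or cyclide.

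In type $(1,n-1)$, the multiple curvature sphere is constant along its curvature leaves [Pi]. Locally it is spanned by a curve $c(u)$, where $u$ is a submersion. The vector $c'$ lies in $f^\perp$ but not in $f$. For any function $F$, the form $\eta=F(u)\,c\wedge c'\,du$ is $\mathfrak n$-valued and $d+\eta$ is flat. Its $\pi$ vanishes on $\ker du$, whereas $\beta J$ is injective on $TM$. So different $F$ give inequivalent pairs. By Lemma 3, these hypersurfaces always have local deformations depending on an arbitrary function.

## 4. Proof of Theorem 2

Assume $g\ge3$ throughout this section.

### Step 1: the algebraic equations

Let $E_p$ be the space of solutions $\pi$ of (7) at $p$. Take $h_i=(1,k_i)$ and identify $X_i$ with $e_i$. Then $\beta=(\mathrm{Id},S)$, where $S$ has eigenvalues $k_i$. Write $\pi=(P_0,P_1)$.

The first equation of (7) says that $P_0,P_1$ are symmetric and commute with $S$. For eigenvectors $X,Y$ of $S$ with eigenvalues $k,l$, the second says
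$$X\wedge(P_0+kP_1)Y+(P_0+lP_1)X\wedge Y=0 .$$
For $k\ne l$, this makes $P_0+kP_1$ scalar on the $l$-eigenspace. There are at least two choices of $k$, so $P_0$ and $P_1$ are scalar on each eigenspace. Thus $E_p$ consists of the forms
$$\pi a=\sum(t_i\cdot a)\theta_ie_i\quad\text{with}\quad h_i\cdot t_j+h_j\cdot t_i=0\quad(i\ne j),\tag{10}$$
and necessarily $t_i=t_j$ when $k_i=k_j$.

Put
$$Q=\operatorname{tr}(\beta^T\pi)=\sum D_i\theta_i^2,\qquad D_i=h_i\cdot t_i .$$
Consider the $\mathbb R^2$-valued linear forms $h=\sum h_i\theta_i$ and $t=\sum t_i\theta_i$. Condition (10) says that the quadratic form $h\cdot t$ is diagonal, and then $h\cdot t=Q$.

Using the two components of $h$ as coordinates, we see that a quadratic form can be written as $h\cdot t$ exactly when it vanishes on $K=\ker h$. In the same way:

$(*)$ *If a family $h_i$ spans $\mathbb R^2$ and $h_i\cdot t_j+h_j\cdot t_i=0$ for all $i,j$, including $i=j$, then $t_i=rJ^Th_i$ for a single scalar $r$.*

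Hence $\pi\mapsto Q$ identifies $E_p/\mathbb R\beta J$ with the space $\mathcal Q_p$ of diagonal quadratic forms vanishing on $K$.

### Step 2: computing $\mathcal Q_p$

If $k_i,k_j,k_l$ are distinct, $K$ contains
$$v_{ijl}=(k_j-k_l)X_i+(k_l-k_i)X_j+(k_i-k_j)X_l .$$
If $k_i=k_j$, it contains $X_i-X_j$.

If the supports of two vectors of $K$ meet exactly in $\{i\}$, polarisation gives $D_i=0$. In particular $D_i=0$ whenever $k_i$ is multiple. We now go through the cases.

* **$g\ge5$.** For any $i$, use two triples meeting only in $i$. So $\mathcal Q_p=0$.
* **$g=4$, with $k_j=k_{j'}$ for some $j\neq j'$.** For simple $k_i$ use $v_{ijl}$ and $v_{ij'l'}$, where $k_l,k_{l'}$ are the two remaining values. So $\mathcal Q_p=0$.
* **$g=n=4$.** Put $\Pi_i=\prod_{j\ne i}(k_i-k_j)$. By Lagrange interpolation, the solutions of $\sum w_ik_i^m=0$ for $m=0,1,2$ are the multiples of $(1/\Pi_i)$. So $K$ is spanned by $(1/\Pi_i)$ and $(k_i/\Pi_i)$. The condition $Q|_K=0$ becomes $\sum D_ik_i^m/\Pi_i^2=0$ for $m=0,1,2$, so $(D_i)$ is a multiple of $(\Pi_i)$. Thus $\dim\mathcal Q_p=1$. Its nonzero elements are characterised by
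$$\text{all }D_i\neq0,\qquad \sum k_i^m/D_i=0\quad(m=0,1,2).\tag{11}$$
* **$g=3$, with $k_1,k_2,k_3$ distinct.** Here $K$ is spanned by $v_{123}$ and the differences $X_i-X_j$ with $k_i=k_j$. The only remaining condition is
$$D_1(k_2-k_3)^2+D_2(k_3-k_1)^2+D_3(k_1-k_2)^2=0.\tag{12}$$
So $\dim\mathcal Q_p$ is 2 if three curvatures are simple, 1 if exactly two are, and 0 otherwise.

### Step 3: linearity

By (10), $\pi^T\wedge\pi=0$. By (6) and (7), $R^\nabla\wedge\pi=0$. Applying $d^\nabla$ to (8) then gives $d\rho\wedge\theta_i=0$ for all $i$. Since $n\ge3$, we get $d\rho=0$.

Thus (9) follows from the linear equations (7) and (8). By Lemma 3, $\Delta_f$ is their solution space modulo the pairs $(r\beta J,dr)$. In particular it is a vector space.

### Step 4: a deformation is determined by $Q$ at one point

Fix a Riemannian metric on $M$. In each equivalence class take the unique representative with $\pi\perp\beta J$ everywhere. Put $Z=\nabla\pi$.

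Differentiate (7) and the orthogonality condition, and adjoin (8). This gives a system $\mathcal L(Z,\rho)=\mathcal M(\pi)$, where $\mathcal L,\mathcal M$ are smooth linear bundle maps. We claim that $\mathcal L$ is injective at every point.

Suppose $\mathcal L(Z,\rho)=0$. Then each $Z_X$ lies in $E_p$ and is orthogonal to $\beta J$. Moreover, $Z'_X=Z_X-\rho(X)\beta J\in E_p$ satisfies $Z'_X(Y)=Z'_Y(X)$.

For $i\ne j$, the map $Z'_{X_j}(X_i)$ takes values in $\mathbb Re_i$, and $Z'_{X_i}(X_j)$ takes values in $\mathbb Re_j$. So both vanish. Therefore $Z'_{X_j}$ has $t_i=0$ for all $i\ne j$, and (10) forces $t_j=0$ too. Hence $Z'=0$. Orthogonality then gives $\rho=0$ and $Z=0$, which proves the claim.

So $\mathcal L$ has a smooth left inverse, and $\nabla\pi$ and $\rho$ are smooth linear functions of $\pi$. If $Q(p)=0$, then $\pi(p)=0$. Uniqueness for linear ODEs along paths gives $\pi\equiv0$ and $\rho\equiv0$.

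Thus $\Delta_f\to\mathcal Q_p$ is injective for every $p$. With Step 2, this proves the dimension bounds. No constancy of type was used.

### Step 5: the criteria

Now let the type be constant and one of the three listed. Use a smooth local frame with $h_i=(1,k_i)$. Write
$$\nabla e_j=\sum\omega_{ij}e_i,\qquad\Gamma_{ijl}=\omega_{ij}(X_l),\qquad\Gamma_{ij}=\Gamma_{iji}.$$
Then $d\theta_i=-\sum\omega_{ij}\wedge\theta_j$, and (8) becomes
$$(t_j-t_i)\Gamma_{ijl}=(t_l-t_i)\Gamma_{ilj}\qquad(i,j,l\text{ distinct}),\tag{13}$$
$$X_jt_i-(t_j-t_i)\Gamma_{ij}=\rho(X_j)J^Th_i\qquad(i\ne j).\tag{14}$$
By (6), the same equations hold with $t=h$ and $\rho=0$. In particular, for distinct indices, $C_{ijl}=(k_j-k_i)\Gamma_{ijl}$ is totally symmetric. It vanishes if two of the three curvatures coincide. Otherwise
$$d\theta_i(X_j,X_l)=\frac{C_{ijl}\,(k_l-k_j)^2}{(k_j-k_i)(k_l-k_i)(k_l-k_j)}.\tag{15}$$

**Claim.** *A nonzero section $Q$ of $\mathcal Q$ comes from a deformation if and only if, locally, $\theta_i=H_idu_i$ for each simple $k_i$, and $Q=\sum U_i(u_i)du_i^2$, summed over these $i$.*

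*Necessity.* By Step 4, $Q$ vanishes nowhere. Suppose $C_{ijl}\ne0$ at some point. Then (13) shows that, on these three indices, $t$ is an affine function of $k$. So $t=Wh$ on them, for a $2\times2$ matrix $W$.

By (10), the vectors $h_i,h_j,h_l$ are pairwise orthogonal for $W+W^T$. Any two of them form a basis, so $W+W^T=0$. Hence $D_i=D_j=D_l=0$. By Step 2 this forces $Q=0$ at that point, a contradiction.

So all $C_{ijl}$ vanish. For simple $k_i$ we then have $d\theta_i=\sum_j\Gamma_{ij}\theta_j\wedge\theta_i$. Hence $\theta_i=H_idu_i$, with $X_j\log|H_i|=\Gamma_{ij}$ for $j\ne i$. Also, (14) and (10) give
$$X_jD_i=\Gamma_{ij}\big((h_j-h_i)\cdot t_i+h_i\cdot(t_j-t_i)\big)=-2\Gamma_{ij}D_i\qquad(j\ne i).\tag{16}$$
So $D_iH_i^2$ depends only on $u_i$.

*Sufficiency.* Any three distinct curvatures include a simple one. So (15) shows that all $C_{ijl}$ vanish. The assumed form of $Q$ then gives $X_jD_i=-2\Gamma_{ij}D_i$ for all $j\neq i$.

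Choose smooth $t_i$ with
$$h_i\cdot t_l+h_l\cdot t_i=2D_i\delta_{il}.\tag{17}$$
Both sides of (13) vanish: either $k_i=k_j$ and $t_i=t_j$, or $\Gamma_{ijl}=0$.

Let $Y_{ji}$ denote the left side of (14). Differentiate (17) along $X_j$ for $j\notin\{i,l\}$. After using (17) again, we obtain
$$h_i\cdot Y_{jl}+h_l\cdot Y_{ji}=2(X_jD_i+2\Gamma_{ij}D_i)\delta_{il}=0 .$$
Apply $(*)$ to the indices other than $j$. It gives $Y_{ji}=\rho_jJ^Th_i$ for a smooth function $\rho_j$. So (14) holds with $\rho=\sum\rho_j\theta_j$. By Step 3 this is a deformation, which proves the claim.

Now substitute $D_i=U_i/H_i^2$ in (11) and (12). In type $(1,1,1)$ this gives (1). In the other two types no $U_i$ vanishes. Reparametrising so that $U_i=\pm1$ gives (2) and (3).

### Step 6: the bounds are attained

Conditions (1)–(3) are unchanged under $H_i\mapsto\lambda H_i$, $k_i\mapsto(k_i+\mu)/\lambda$. By stereographic projection, they may therefore be tested in $\mathbb R^{n+1}$.

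The cone in $\mathbb R^4$ over the Clifford torus has coordinates with $H_1=H_2=H_3$, and curvatures $(k,-k,0)$. So (1) holds for all constants with $U_1+U_2+4U_3=0$, and $\dim\Delta_f=2$.

A cylinder over an umbilic-free minimal surface in $\mathbb R^3$ has $H_1=H_2$, $k_1=-k_2$ and $k_3=0$. So it satisfies (3). Solutions of (2) are constructed in §6. ∎

## 5. Proof of Theorem 3

**(i)** For a symmetric $2\times2$ matrix $s$, put $m_s=\sum(h_i^Tsh_i)\theta_i^2$. These forms make up the span of $\mathrm I,\mathrm{II},\mathrm{III}$, which has dimension $\min(g,3)$. So there is a unique smooth field $F$ of automorphisms of the space of symmetric matrices with $\tilde m_{Fs}=m_s$.

The form $m_s$ is degenerate exactly when $s\perp h_ih_i^T$ for some $i$. Hence the adjoint $F^*$ maps the set of lines $\mathbb R\tilde h_i\tilde h_i^T$ onto the set of lines $\mathbb Rh_ih_i^T$. These are at least five points of the conic $\det=0$. Two distinct nonsingular conics share at most four points, so $F^*$ preserves this conic.

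The projective automorphisms of the conic come from $PGL_2(\mathbb R)$. Therefore $Fs=\pm LsL^T$, with $L$ smooth locally and unique up to sign. The sign in this formula is $+$, because the forms $m_a$ and $\tilde m_a$ are nonnegative. So (c) holds, and Theorems 1 and 2 give congruence.

**(ii)** This follows directly from Theorems 1 and 2.

**(iii)** By (15), if $d\theta_1(X_j,X_l)\ne0$ then
$$d\theta_1(X_j,X_l):d\theta_j(X_l,X_1):d\theta_l(X_1,X_j)=[h_j,h_l]^2:[h_l,h_1]^2:[h_1,h_j]^2 .$$
This relation is preserved when the coframe is rescaled. So it holds for both $f$ and $\tilde f$ in a common coframe.

Thus the ratio in Lemma 2 is the same for the pairs $\{1,j\}$, $\{1,l\}$ and $\{j,l\}$, and hence for all pairs. So $\tilde f$ is a deformation of $f$. Finally, $\Delta_f=0$ by Theorem 2. For $n\ge5$ this follows from the type. For $n=3,4$ it follows from $\theta_1\wedge d\theta_1\ne0$. ∎

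## 6. Proof of Theorem 4

The system below is of the kind that governs curved flats; compare [BP], and [TW] for involutivity in that setting. We verify directly what we need.

Let $n\in\{3,4\}$. Let $i,j$ run from 1 to $n$, and $\lambda,\mu$ from 1 to 4. If $n=3$, put $du_4=0$. Fix signs $\varepsilon_\lambda$. Take as variables $u_i$, the vectors $h_\lambda\in\mathbb R^2$, and $3n$ numbers $b_{i\lambda}$ with $\lambda\ne i$. Define matrices with zero diagonal by
$$\omega_{ij}=b_{ji}du_i-b_{ij}du_j,\qquad\chi_{\lambda\mu}=b_{\mu\lambda}du_\mu-\varepsilon_\lambda\varepsilon_\mu b_{\lambda\mu}du_\lambda .$$
Let $\beta$ be the $n\times2$ matrix with rows $h_i^Tdu_i$. Consider the exterior system generated by
$$dh_\lambda-\sum_\mu\chi_{\lambda\mu}h_\mu,\qquad\Omega=d\omega+\omega\wedge\omega-\beta\wedge\beta^T,\qquad\Xi=d\chi-\chi\wedge\chi,\tag{18}$$
with independence condition $du_1\wedge\dots\wedge du_n\ne0$.

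### Involutivity

Modulo the 1-forms in (18), $d\beta+\omega\wedge\beta\equiv0$. Together with the Bianchi identities, this shows that the ideal is closed under $d$.

Put
$$\varpi_{i\lambda}=db_{i\lambda}-\sum_{\mu\ne i,\lambda}b_{i\mu}b_{\mu\lambda}du_\mu .$$
After adding suitable multiples of $du_i$ and $du_j$ to $\varpi_{ij}$ for $i<j$, the 2-forms in (18) become
$$\Omega_{ij}=\varpi_{ji}\wedge du_i-\varpi_{ij}\wedge du_j,\qquad\Xi_{ij}=\varpi_{ji}\wedge du_j-\varepsilon_i\varepsilon_j\varpi_{ij}\wedge du_i ,$$
together with $\Xi_{4j}=\varpi_{j4}\wedge du_j$ if $n=3$.

On an integral $n$-plane, $\varpi_{ij}$ and $\varpi_{ji}$ lie in the span of $du_i,du_j$, with two free coefficients for each pair $i<j$. If $n=3$, each $\varpi_{j4}$ has one free coefficient. So at every point the integral $n$-planes form an affine space of dimension $3n$.

The polar equations of a generic integral line determine all $3n$ forms $\varpi$. So the Cartan characters are $s_1=3n$ and $s_2=\dots=s_n=0$, and Cartan's test is satisfied. By the Cartan–Kähler theorem [BCG], analytic integral manifolds pass through every point and depend on $3n$ functions of one variable.

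### From solutions to hypersurfaces

Regard the $h_\lambda$ as linear forms on $\mathbb R^2$. Since $(\varepsilon_\lambda\chi_{\lambda\mu})$ is skew, the quadratic form $\sum\varepsilon_\lambda h_\lambda^2$ is constant on integral manifolds. Choose pairwise independent initial values with
$$\sum_{\lambda=1}^4\varepsilon_\lambda h_\lambda^2=0.\tag{19}$$
For example, take $(\sqrt2,0),(0,\sqrt2),(1,1),(1,-1)$ with signs $+,+,-,-$.

On an integral manifold, equations (6) hold. So $\left(\begin{smallmatrix}0&-\beta^T\\ \beta&\omega\end{smallmatrix}\right)$ is the Maurer–Cartan form of an $O(n+2)$-valued frame $(\iota,e_1,\dots,e_n)$. This defines a Legendre immersion with $g=n$.

Put $Q=\sum\varepsilon_idu_i^2$. For $n=4$, (19) is (2). For $n=3$, the line $K$ is spanned by $v=([h_2,h_3],[h_3,h_1],[h_1,h_2])$, and the Cauchy–Binet formula gives
$$\det\Big(\sum_{i\le3}\varepsilon_ih_i^2\Big)=\varepsilon_1\varepsilon_2\varepsilon_3\,Q(v).\tag{20}$$
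So (19) gives $Q(v)=0$, which is (1). In both cases $\Delta_f\ne0$. Finally,
$$c_i=[h_i,\partial_ih_i]=-\varepsilon_i\sum_{\mu\ne i}\varepsilon_\mu b_{i\mu}[h_i,h_\mu]$$
is nonzero for generic initial values of $b$. Then $f$ is nondegenerate near the initial point.

### From hypersurfaces to solutions

Suppose that (2) holds, or that (1) holds with all $U_i\neq0$. Normalise $Q=\sum\varepsilon_idu_i^2$, and use the coframe $du_i$ in (4). Since all $C_{ijl}$ vanish, $\omega$ has the form above. Then (6) gives $\Omega=0$ and $\partial_ih_j=b_{ij}h_i$ for $i\neq j$.

If $n=3$, then by (20) we can define $\varepsilon_4$ and $h_4$ by (19). The form $h_4$ is not a multiple of any other $h_i$, because $h_1^2,h_2^2,h_3^2$ are linearly independent. Differentiating (19) shows that $h_i$ divides $h_4\,\partial_ih_4$. So $\partial_ih_4=b_{i4}h_i$ for some functions $b_{i4}$.

For both values of $n$, the derivative of (19) now gives $dh=\chi h$. Hence $\Xi h=0$. The skew $4\times4$ matrices annihilating a given 2-plane form a line. Using (19), it follows that $\Xi_{\lambda\mu}=\varepsilon_\mu[h_\lambda,h_\mu]\,\kappa$ for a single 2-form $\kappa$.

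If $n=4$, the definition of $\chi$ gives $\Xi_{ij}\wedge du_i\wedge du_j=0$ for all $i,j$. If $n=3$, it gives $\Xi_{4j}\wedge du_j=0$ for all $j$. In either case $\kappa=0$. So the hypersurface comes from a solution of (18) and (19). ∎

## 7. Proof of Theorem 5

We use the following results of [MN, §§1–3]. A nondegenerate Legendre surface has a canonical coframe $\alpha^1,\alpha^2$ and invariants $q_i,p_i,r_i$. The forms
$$\alpha^0_0=-2q_1\alpha^1+q_2\alpha^2,\qquad\alpha^1_1=-q_1\alpha^1+2q_2\alpha^2,$$
$$\alpha^0_3=r_1\alpha^1+p_2\alpha^2,\qquad\alpha^1_2=p_1\alpha^1+r_2\alpha^2,\qquad\alpha^0_4=-r_2\alpha^1+r_1\alpha^2$$
satisfy
$$\begin{aligned}d\alpha^1&=\alpha^0_0\wedge\alpha^1,& d\alpha^0_0&=(p_2-1)\,\alpha^1\wedge\alpha^2,\\ d\alpha^2&=\alpha^1_1\wedge\alpha^2,& d\alpha^1_1&=(1-p_1)\,\alpha^1\wedge\alpha^2,\end{aligned}\tag{21}$$
$$d\alpha^0_3=-\alpha^0_0\wedge\alpha^0_3,\qquad d\alpha^1_2=-\alpha^1_1\wedge\alpha^1_2,\qquad d\alpha^0_4=-(\alpha^0_0+\alpha^1_1)\wedge\alpha^0_4.\tag{22}$$
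These are the Maurer–Cartan equations of the canonical frame. So each solution on a simply connected domain defines a surface, unique up to congruence. Its second order deformations are the solutions with the same coframe, and $\Delta_f$ is the space of the resulting differences in $(r_1,r_2)$.

On any rectangle in the $(x,y)$-plane where $s=1+xy>0$, take
$$\alpha^1=s^{2/3}dx,\qquad\alpha^2=s^{1/3}dy .$$
Equations (21) give
$$q_1=-\tfrac13ys^{-5/3},\qquad q_2=\tfrac23xs^{-4/3},\qquad p_1=1-s^{-3},\qquad p_2=1,$$
so that
$$\alpha^0_0=\tfrac23\,d\log s,\qquad \alpha^1_1=\tfrac13\,d\log s+\frac xs\,dy .$$
With $R_1=s^{4/3}r_1$ and $R_2=s^{2/3}r_2$, equations (22) become
$$\partial_yR_1=y,\qquad\partial_xR_2=2x+xs^{-3},\qquad\partial_xR_1+2xR_2+s\,\partial_yR_2=0 .$$
The first two give
$$R_1=\tfrac12y^2+X(x),\qquad R_2=x^2+\frac{x^2}{2s^2}+Y(y).$$
The third then reads
$$X'+2x^3+2xY+(1+xy)Y'=0 .$$
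Differentiating in $y$ gives $Y''+x(3Y'+yY'')=0$ for all $x$ in an interval. Hence $Y''=0$ and $Y'=0$. The general solution is therefore
$$R_1=\tfrac12(y^2-x^4)-ax^2+b,\qquad R_2=x^2+\frac{x^2}{2(1+xy)^2}+a,\qquad a,b\in\mathbb R .$$
So surfaces with this coframe exist, and each has $\dim\Delta_f=2$. ∎

This answers the existence question in [MN, §3]. We do not classify all surfaces with $\dim\Delta_f=2$.
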